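\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\Ascr{\mathcal{A}}
\def\Dscr{\mathcal{D}}
\def\Fscr{\mathcal{F}}
\def\Kscr{\mathcal{K}}
\def\Lscr{\mathcal{L}}
\def\Mscr{\mathcal{M}}
\def\Nscr{\mathcal{N}}
\def\Oscr{\mathcal{O}}
\def\Qscr{\mathcal{Q}}
\def\Lotimes{\overset{L}{\otimes}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gldim}{gl\,dim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
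\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[An elementary comparison of resolutions]{An elementary comparison
of the Springer and non-commutative resolutions of skew symmetric and
symmetric determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}penko and Van den Bergh embedded the derived category of their
non-commutative resolution of a (skew) symmetric determinantal variety in
that of the Springer resolution. We give a short proof of their theorem,
which treats both cases at once and uses only basic commutative algebra,
classical invariant theory and Bott's theorem for a Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero.
The bounded derived category of coherent sheaves, or of finitely generated
right modules, is denoted by $\Dscr(-)$. We write $B_{a,b}$ for the set of
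partitions with at most $a$ parts, all of size $\le b$, and $S^\alpha$ for
the Schur functors.

\medskip

Fix $n>r>0$ and put $m=n-r$. For the variety of all $n\times n$-matrices of
rank $\le r$, the Springer resolution is derived equivalent to a
non-commutative crepant resolution \cite{BLV,DS}. Consider instead the
variety $Y$ of symmetric matrices of rank $\le r$ or, for $r$ even, of skew
symmetric ones. It has a Springer resolution $Z$, and a non-commutative
resolution $\Lambda$ which was found by \v{S}penko and Van den Bergh
\cite{SVdB1}. Confirming a conjecture of Kuznetsov, they constructed in
\cite{SVdB2} an embedding
\begin{equation}\label{eq:emb}
\Dscr(\Lambda)\hookrightarrow\Dscr(Z).
\end{equation}
(See \cite{SVdB3} for a later embedding theorem, whose target is the Kirwan
resolution.) Our purpose is to give a simpler proof of the main theorem of
\cite{SVdB2}, of which \eqref{eq:emb} is a formal consequence.

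\medskip

We first recall the objects involved. A \emph{form} is a bilinear form of
the chosen symmetry type. Let $\dim H=n$, let $V$ be an $r$-dimensional space
with a non-degenerate form $\sigma=\langle-,-\rangle$, and let $G=\Sp(V)$ or
$O(V)$ be its isometry group. We view $Y$ as the variety of forms of rank
$\le r$ on $H$. Put
\[
X=\Hom(H,V),\qquad T=k[X],\qquad R=T^G.
\]
The fundamental theorems of invariant theory say that $q:X\to Y$,
$\theta\mapsto\theta^*\sigma$, identifies $k[Y]$ with $R$. The letters $W,W'$
always denote finite dimensional representations of $G$. The module of
covariants of $W$ is
\[
M(W)=(W\otimes T)^G.
\]

Let $F=\Gr(r,H)$ parametrize the $r$-dimensional quotients $Q$ of $H$, with
universal quotient $\Qscr$. Let $\pi:Z\to F$ be the vector bundle whose fiber
over $Q$ is the space of forms on $Q$. Pulling forms back to $H$ gives the
Springer resolution $p:Z\to Y$. For an $r$-dimensional space $Q$ put
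\[
A_Q=k[\Hom(Q,V)]^G,\qquad N_Q(W)=(W\otimes k[\Hom(Q,V)])^G.
\]
By the fundamental theorems $A_Q$ is the coordinate ring of the space of forms
on $Q$, and $N_Q(W)$ is a finitely generated $\GL(Q)$-equivariant
$A_Q$-module. As $Q$ varies in $F$ these modules form a coherent sheaf
$\Nscr_Z(W)$ on $Z$ (see \S\ref{sec:springer}). Put
\[
\delta=(\det V)^{\otimes m},\qquad
\Lscr=\pi^*(\det\Qscr)^{\otimes-m},\qquad
\Mscr_Z(W)=\Lscr\otimes\Nscr_Z(\delta\otimes W).
\]
When $W$ is the irreducible representation $S^{\langle\chi\rangle}V$ of
$\Sp(V)$, or $S^{[\chi]}V$ of $O(V)$, these are the modules $M(\chi)$ and
the sheaves $\Mscr_Z(\chi)$ of \cite{SVdB2}.\footnote{The character $\delta$
is trivial on $\Sp(V)$. For $O(V)$ it is the twist of \cite[\S6]{SVdB2},
which is to be applied before taking invariants.}

Given isotropic vectors $v,v'\in V$ with $\langle v,v'\rangle=1$, let
$\gamma_{v,v'}(t)\in G$ multiply $v$ by $t$ and $v'$ by $t^{-1}$, and fix
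$\{v,v'\}^\perp$. We say that $W$ has \emph{width} $\le m$ if all these
one-parameter subgroups act on $W$ with weights $\le m$. Twisting by $\delta$
does not affect this condition. It holds for $S^\chi V$ with
$\chi\in B_{r,m}$, since the $\GL(V)$-weights of $S^\chi V$ have entries in
$[0,m]$. Hence it holds for the summands $S^{\langle\chi\rangle}V$ and
$S^{[\chi]}V$ of $S^\chi V$ \cite[\S17.3, \S19.5]{FH}.

\begin{theorem}[see \S\ref{sec:proof}]\label{thm:main}
Let $W,W'$ be finite dimensional $G$-representations.
\begin{enumerate}
\item If $W$ has width $\le m$ then
\[
\Ext^i_Z(\Mscr_Z(W),\Mscr_Z(W'))=0\qquad\text{for $i>0$.}
\]
\item There is an $R$-linear isomorphism $R\Gamma(Z,\Mscr_Z(W))\cong M(W)$.
\item The functor $p_*$ induces an isomorphism
\[
\Hom_Z(\Mscr_Z(W),\Mscr_Z(W'))\cong\Hom_R(M(W),M(W')).
\]
\end{enumerate}
\end{theorem}

Taking for $W,W'$ the irreducible representations indexed by partitions with
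at most $m$ columns, one obtains \cite[Thm 1.2]{SVdB2} and its symmetric
version \cite[\S6]{SVdB2}. Note that the restriction on the partitions is
needed only for the first argument in~(1).

By (1) and (3), if $W$ has width $\le m$ then $\Mscr_Z(W)$ has no higher
self-extensions and its endomorphism ring is $\End_R(M(W))$. This gives the
following.

\begin{corollary}\label{cor:emb}
If $W$ has width $\le m$ and $\Lambda=\End_R(M(W))$, then
\[
-\Lotimes_\Lambda\Mscr_Z(W):\Perf(\Lambda)\to\Dscr(Z)
\]
is an $R$-linear fully faithful functor.
\end{corollary}

The algebras $\Lambda$ in \eqref{eq:emb} are of this form: they involve
partitions with at most $\lfloor m/2\rfloor$ columns in the skew symmetric
case, and at most $\lfloor m/2\rfloor+1\le m$ columns in the symmetric case.
They satisfy $\gldim\Lambda<\infty$ by \cite{SVdB1}, so that
$\Perf(\Lambda)=\Dscr(\Lambda)$ and we recover \eqref{eq:emb}.

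\begin{remark}
The proof in \cite{SVdB2} has two steps, and we replace both.

The first step bounds the partitions in the minimal resolution of $N_Q(W)$.
In \cite{SVdB2} the bound is read off from the computation of the whole
resolution by Sam, Snowden and Weyman \cite{SSW}. That computation rests on
the geometric method, on border strip modification rules and on character
identities of Koike and Terada. Another route, through unitary highest weight
modules \cite{EHP}, was pointed out by Sam; see \cite[Remark 3.5]{SVdB2}. In
\S\ref{sec:syz} we obtain the bound without computing the resolution, by
dividing out a regular sequence.

The second step in \cite{SVdB2} shows that a certain functor
$\Dscr(Z)\to\Dscr(X/G)$ is splitting. It uses Grothendieck duality, a
Cohen-Macaulay argument, Kapranov's generators and a branching rule. We
replace it by an explicit formula \eqref{eq:inverse} for the morphisms into
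$\Nscr_Z(W)$. The splitting property is then a consequence
(\S\ref{sec:split}).
\end{remark}

\section{Acknowledgement}
The sheaves $\Mscr_Z(W)$ are due to \v{S}penko and Van den Bergh
\cite{SVdB2}, and so is the insight that the bound in Proposition
\ref{prop:syz} is what makes the theorem work. Bott's theorem is used below
as it is in \cite{BLV,WZ}. Lemma \ref{lem:hom} is a form of Frobenius
reciprocity for the monoid $\End(V)$. Closely related constructions, in
infinite rank and without the Grassmannian, occur in the work of Nagpal, Sam
and Snowden \cite[\S2.4, \S3]{NSS}. The use of a one-parameter subgroup in
\S\ref{sec:syz} is the easy direction of the Hilbert-Mumford criterion,
applied to covariants.

\section{A bound on the syzygies of $N_Q(W)$}\label{sec:syz}
In this section we fix $Q$ and write $A=A_Q$, $N=N_Q(W)$.

\begin{proposition}\label{prop:syz}
If $W$ has width $\le m$ then $N$ has a finite $\GL(Q)$-equivariant
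resolution whose terms are finite sums of modules $S^\alpha Q\otimes A$ with
$\alpha\in B_{r,m}$.
\end{proposition}

Choose a basis of $Q$, so that $\Hom(Q,V)=V^r$. Then $N$ consists of the
$G$-equivariant polynomial maps $f(v_1,\ldots,v_r)$ from $V^r$ to $W$, and $A$
is the polynomial ring in the functions $\phi_{ij}=\langle v_i,v_j\rangle$.
Here $i<j$ in the skew symmetric case and $i\le j$ in the symmetric case. The
weights for the diagonal torus of $\GL(Q)$ are the multidegrees in
$v_1,\ldots,v_r$. By \emph{degree} we will mean the degree in $v_1$.

\begin{lemma}\label{lem:ci}
The functions $(\phi_{1j})_j$ form a regular sequence in $k[V^r]$. The ideal
$J$ which they generate contains every polynomial that is homogeneous of
degree $\ge2$ and vanishes on the zero set of $J$.
\end{lemma}

\begin{proof}
There are $r-1$ equations in the skew symmetric case and $r$ in the symmetric
case. Where $v_1\ne0$ their differentials are independent, because for
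$j\ge2$ only $\phi_{1j}$ involves $v_j$. The locus $v_1=0$ has codimension
$r$. So $J$ defines a complete intersection, which proves the first claim.

A complete intersection has no embedded components. Hence membership in $J$
may be tested near a general point of each irreducible component. If $v_1\ne0$
at this point then the scheme is smooth there and there is nothing to prove.
The locus $v_1=0$ is a component only in the symmetric case. Near its general
point $v_2,\ldots,v_r$ span a hyperplane with a non-isotropic normal vector
$w$, depending regularly on them, and the equations say that $v_1=sw$ with
$s^2=0$. This kills every homogeneous polynomial of degree $\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:syz}]
We claim that $\bar N=N/\sum_j\phi_{1j}N$ lives in degrees $\le m$. Let
$f\in N$ be homogeneous of degree $d>m$, and let $(v_1,\ldots,v_r)$ be a zero
of $J$ with $v_1\neq0$. Then $v_1$ is isotropic and all $v_j$ lie in
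$v_1^\perp$. Choose an isotropic $v'$ with $\langle v_1,v'\rangle=1$ and put
$\gamma=\gamma_{v_1,v'}$. By equivariance
\[
\gamma(t)f(v_1,\ldots,v_r)=t^d f(v_1,\gamma(t)v_2,\ldots,\gamma(t)v_r).
\]
On the left all exponents of $t$ are $\le m$. On the right they are $\ge d$,
since $\gamma$ has only non-negative weights on $v_1^\perp$. Thus
$f(v_1,\ldots,v_r)=0$, and this is of course also true if $v_1=0$. As $d\ge2$,
Lemma \ref{lem:ci} gives $f\in W\otimes J$. Projecting onto $G$-invariants we
get $f\in\sum_j\phi_{1j}N$, as claimed.

Since $N$ is a direct summand of the $A$-module $W\otimes k[V^r]$, the
sequence $(\phi_{1j})_j$ is regular on $N$. Therefore
\[
U_l:=\Tor_l^A(N,k)=\Tor_l^{\bar A}(\bar N,k),\qquad
\bar A=k[\phi_{ij}\mid i,j\ge2].
\]
The ring $\bar A$ is concentrated in degree zero, so $U_l$ lives in degrees
$0,\ldots,m$. In other words the first entry of every weight of the
$\GL(Q)$-representation $U_l$ lies in $[0,m]$. By Weyl group symmetry all
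entries do, and so $U_l$ is a sum of $S^\alpha Q$ with $\alpha\in B_{r,m}$.
The minimal equivariant free resolution of $N$ has terms $U_l\otimes A$, so it
has the required form.
\end{proof}

\section{Morphisms on the Springer resolution}\label{sec:springer}
\subsection{Preliminaries}
We now take $V$ itself as a model for $Q$ and write $A=A_V$, $N(W)=N_V(W)$.
So $\Spec A$ is the space of forms on $V$, and $N(W)$ consists of the
polynomial maps $f:\End(V)\to W$ with $f(gx)=gf(x)$ for $g\in G$. The actions
of $a\in A$ and $h\in\GL(V)$ are
\[
(af)(x)=a(x^*\sigma)f(x),\qquad (hf)(x)=f(xh).
\]

Let $X_0\subset X$ be the set of surjections. Its complement has codimension
$m+1\ge2$, so $\Gamma(X_0,\Oscr)=T$. We have
\[
F=X_0/\GL(V),\qquad Z=(X_0\times\Spec A)/\GL(V).
\]
If $P$ is a finitely generated $\GL(V)$-equivariant $A$-module then
$\Oscr_{X_0}\otimes P$ descends to a coherent sheaf $\widetilde P$ on $Z$.
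This is an exact functor. It sends $S^\alpha V\otimes A$ to
$\pi^*S^\alpha\Qscr$ and, by definition, $N(W)$ to $\Nscr_Z(W)$.

The non-degenerate forms make up an open orbit in $\Spec A$, and the
stabilizer of $\sigma$ is $G$. Equivariant modules are locally free on this
orbit. Hence taking the fiber at $\sigma$ is an \emph{exact} functor
$P\mapsto P_\sigma$ to $G$-representations. Over the orbit, the map
$x\mapsto x^*\sigma$ is a $G$-torsor, so $f\mapsto f(1)$ identifies
$N(W)_\sigma$ with $W$.

Let $Y_0\subset Y$ be the set of forms of rank exactly $r$. Then
$Z_0=p^{-1}(Y_0)$ is the locus of non-degenerate forms in $Z$, and
$p:Z_0\to Y_0$ is an isomorphism. The map
\[
\rho:X_0\to Z,\qquad\theta\mapsto[\theta,\sigma]
\]
is a $G$-torsor over $Z_0$. We have $p\rho=q$ and
$\rho^*\widetilde P=P_\sigma\otimes\Oscr_{X_0}$.

\subsection{Polynomial modules}
We call $P$ \emph{polynomial} if all its weights have non-negative entries or,
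equivalently, if the action of $\GL(V)$ extends to the algebraic monoid
$\End(V)$. The modules $N(W)$ are polynomial, as are the
$S^\alpha V\otimes A$ for partitions $\alpha$. For $x\in\End(V)$, $a\in A$ and
$u\in P$ we then have $x(au)=(xa)(xu)$ by density, where
$(xa)(\phi)=a(x^*\phi)$.

\begin{lemma}\label{lem:hom}
If $P$ is polynomial then, for every $W$, the functor $\rho^*$ induces an
$R$-linear isomorphism
\[
\Hom_Z(\widetilde P,\Nscr_Z(W))\cong\Hom_G(P_\sigma,W\otimes T).
\]
Equivalently, every morphism $\widetilde P\to\Nscr_Z(W)$ defined on $Z_0$
extends uniquely to $Z$.
\end{lemma}

\begin{proof}
The two statements are equivalent by descent along $\rho$, and $R$-linearity
follows from $p\rho=q$.

An element of the left-hand side is an equivariant $A$-linear map
$P\to N(W)\otimes T$. This is a $W$-valued function $\Psi(u;x,\theta)$, linear
in $u\in P$ and polynomial in $(x,\theta)\in\End(V)\times X$, such that
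\begin{align*}
\Psi(u;gx,\theta)&=g\Psi(u;x,\theta)&&(g\in G),\\
\Psi(au;x,\theta)&=a(x^*\sigma)\Psi(u;x,\theta)&&(a\in A),\\
\Psi(hu;x,h\theta)&=\Psi(u;xh,\theta)&&(h\in\GL(V)).
\end{align*}
Likewise an element of the right-hand side is a function $\psi(u;\theta)$ such
that
\[
\psi(gu;g\theta)=g\psi(u;\theta),\qquad
\psi(au;\theta)=a(\sigma)\psi(u;\theta).
\]
The map $\rho^*$ sets $x=1$. Its inverse is given by
\begin{equation}\label{eq:inverse}
\Psi(u;x,\theta)=\psi(xu;x\theta).
\end{equation}
Indeed, the third condition on $\Psi$ forces \eqref{eq:inverse} for invertible
$x$, so $\rho^*$ is injective. Conversely, as $P$ is polynomial,
\eqref{eq:inverse} defines a polynomial function on all of $\End(V)\times X$.
It visibly satisfies the third condition, and the first two follow from the
two conditions on $\psi$.
\end{proof}

\begin{lemma}\label{lem:ext}
Assume that $P$ has an equivariant resolution $P_\bullet$ by finite sums of
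modules $S^\alpha V\otimes A$ with $\alpha\in B_{r,m}$. Then
$\Ext^i_Z(\widetilde P,\Nscr_Z(W))=0$ for all $W$ and all $i>0$.
\end{lemma}

\begin{proof}
Bott's theorem \cite[\S4.1]{Weyman} gives
\begin{equation}\label{eq:bott}
H^{i}(F,S^\nu\Qscr)=0\qquad
\text{for $i>0$ and $\nu_1\ge\cdots\ge\nu_r\ge-m$,}
\end{equation}
because $(\nu,0^m)+(n-1,\ldots,1,0)$ is strictly decreasing if $\nu_r\ge0$,
and has a repeated entry otherwise. For $\alpha\in B_{r,m}$ the weights of
$(S^\alpha V)^\vee\otimes N(W)$ have entries $\ge-m$. Thus
$(S^\alpha\Qscr)^\vee\otimes\pi_*\Nscr_Z(W)$ is a direct sum of bundles as in
\eqref{eq:bott}, which proves the lemma for $P=S^\alpha V\otimes A$.

For general $P$ the $\Ext$-groups are therefore the cohomology of the complex
\[
\Hom_Z(\widetilde P_\bullet,\Nscr_Z(W))\cong
\Hom_G((P_\bullet)_\sigma,W\otimes T),
\]
where we have used Lemma \ref{lem:hom}. This complex is exact in positive
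degrees, since $(-)_\sigma$ is exact and $G$ is reductive.
\end{proof}

\subsection{The main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Cancel the line bundle $\Lscr$ and apply Lemma \ref{lem:ext} to
$P=N(\delta\otimes W)$, which is allowed by Proposition \ref{prop:syz}.

(2) Take $P=\delta\otimes A$, so that $\widetilde P=\Lscr^{-1}$. As
$\delta=S^{(m,\ldots,m)}V$, Lemmas \ref{lem:hom} and \ref{lem:ext} give
\begin{align*}
R\Gamma(Z,\Mscr_Z(W))&=\RHom_Z(\widetilde P,\Nscr_Z(\delta\otimes W))\\
&\cong\Hom_G(\delta,\delta\otimes W\otimes T)=M(W).
\end{align*}

(3) Write $\Mscr=\Mscr_Z(W)$, $\Mscr'=\Mscr_Z(W')$. Under the identification
$Z_0=Y_0$, restriction to $Z_0$ factors as
\[
\Hom_Z(\Mscr,\Mscr')\xrightarrow{p_*}\Hom_Y(p_*\Mscr,p_*\Mscr')
\longrightarrow\Hom_{Z_0}(\Mscr|_{Z_0},\Mscr'|_{Z_0}).
\]
By (2) the middle term is $\Hom_R(M(W),M(W'))$. The composition is bijective
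by Lemma \ref{lem:hom}. The second map is injective because
$M(W')\subset W'\otimes T$ is torsion free. Hence both maps are bijective.
\end{proof}

\section{The splitting functor}\label{sec:split}
The proof of Theorem \ref{thm:main} is now complete. We add that the same
lemmas also yield the splitting functor of \cite[Thm 5.2.1]{SVdB2}.

Let $E\to F$ be the vector bundle with fibers $\Hom(Q,V)$, with its natural
maps $\tilde p:E\to X$ and $\tilde q:E\to Z$. The functor in question is
\[
\Phi=R\tilde p_*L\tilde q^*:\Dscr(Z)\to\Dscr(X/G),
\]
where $X/G$ is the quotient stack. Let $\Kscr$ be the universal subbundle on
$F$. Then $E\subset F\times X$ has normal bundle $\Kscr^\vee\otimes V$, while
$F$ has tangent bundle $\Kscr^\vee\otimes\Qscr$. Hence
$\omega_{E/X}=\delta\otimes\tilde q^*\Lscr$. By Grothendieck duality $\Phi$
has the right adjoint
$\Phi^!=(R\tilde q_*(\omega_{E/X}\otimes L\tilde p^*-))^G$, and
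\[
\Phi^!(W\otimes\Oscr_X)=\Mscr_Z(W).
\]

\begin{proposition}
Let $\alpha$ run through $B_{r,m}$ and $W$ through the representations of
width $\le m$.
\begin{enumerate}
\item $\Phi(\Lscr\otimes\pi^*S^\alpha\Qscr)\cong
\delta^{-1}\otimes S^\alpha V\otimes\Oscr_X$.
\item The counit $\Phi(\Mscr_Z(W))\to W\otimes\Oscr_X$ is an isomorphism.
\item $\Phi$ is right splitting in the sense of \cite[\S3]{Kuznetsov}. The
categories $\im\Phi$ and $\im\Phi^!$ are generated by the $W\otimes\Oscr_X$
and by the $\Mscr_Z(W)$ respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be as in Lemma \ref{lem:ext} and put
$\Fscr=\Phi(\Lscr\otimes\widetilde P)$, $U=\delta^{-1}\otimes P_\sigma$. Over
$Y_0$ the functor $\Phi$ is the equivalence $\rho^*$, so
$\Fscr|_{X_0}=U\otimes\Oscr_{X_0}$. By adjunction and Lemmas \ref{lem:hom},
\ref{lem:ext}, for every $W'$ the complex
$\RHom_{X/G}(\Fscr,W'\otimes\Oscr_X)$ has cohomology only in degree zero, and
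restriction to $X_0$ identifies this cohomology with $\Hom_G(U,W'\otimes T)$.
The same holds with $U\otimes\Oscr_X$ in place of $\Fscr$.

Hence the identity of $U\otimes\Oscr_{X_0}$ extends to a morphism
$c:\Fscr\to U\otimes\Oscr_X$, and
$\RHom_{X/G}(\cone c,W'\otimes\Oscr_X)=0$ for all $W'$. So the derived dual of
$\cone c$ vanishes and $c$ is an isomorphism. This proves (1). It also shows
that the counit in (2) is a map of vector bundles. This map is invertible on
$X_0$, hence on $X$.

For (3) we conclude as in \cite{SVdB2}. The $S^\alpha\Qscr$ generate
$\Dscr(F)$ \cite{Kapranov}, so the $\Lscr\otimes\pi^*S^\alpha\Qscr$ generate
$\Dscr(Z)$. By (1), $\im\Phi$ lies in the thick subcategory $\Ascr$ generated
by the $W\otimes\Oscr_X$. By (2) the counit is invertible on $\Ascr$. Thus
$\im\Phi=\Ascr$ and the natural maps between $\Phi$ and $\Phi\Phi^!\Phi$ are
isomorphisms. By \cite[Thm 3.3]{Kuznetsov} the latter condition implies that
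$\Phi$ is right splitting and that $\Phi^!$ restricts to an equivalence
$\im\Phi\to\im\Phi^!$.
\end{proof}

\end{document}
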